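\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{facts}[thm]{Facts}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathfrak X}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HH}{\mathrm H}

\begin{document}

\title{Universal deformation rings and restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

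\begin{abstract}
Let $k=\overline{\F}_p$, let $W$ be its ring of Witt vectors, and let $n\ge1$. We construct one number field $L$ such that the completed local ring at any closed point of any scheme of finite type over $W/p^n$ is the universal deformation ring of an everywhere unramified Galois representation of $L$ with scalar endomorphisms. For $p\ge5$ the same holds over $\Q$, with ramification in a fixed finite set of primes different from $p$. Under a conjecture of Boston, no other ring killed by $p^n$ can occur. We also show that every finite local ring is an unramified deformation ring, and we extend Ozaki's theorem on $p$-class field towers to groups which are not $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rings which occur as universal deformation rings of Galois representations of number fields. We show that every ring which is defined by polynomial equations and killed by a power of $p$ occurs. Three features of this result should be noted. The rings are obtained up to isomorphism, and not only up to smooth factors. For each power of $p$, a single Galois group produces all of them. Finally, a standard conjecture predicts that the list is complete.

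To state the results, let $k$ be a subfield of $\overline{\F}_p$ and let $W=W(k)$. A continuous finite dimensional representation $V$ of a profinite group $\Gamma$ over $k$ with $\End(V)=k$ has a universal deformation ring $R(\Gamma,V)$ (see \cite{maz,dsl}). For a finite set $S$ of primes of a number field $L$, let $G_{L,S}$ be the Galois group of the maximal extension of $L$ unramified outside $S$ and infinity.

Flach asked whether $R(\Gamma,V)$ can fail to be a complete intersection. Bleher and Chinburg \cite{bc} found the example $W[[t]]/(t^2,2t)$ with $\Gamma=S_4$, and they showed that it also has the form $R(G_{L,\emptyset},V)$. Bleher \cite{bl} obtained an infinite family of examples from blocks with dihedral defect groups. She asked whether these too come from arithmetic, and whether one can take $L=\Q$. For abstract profinite groups the inverse problem posed in \cite{bcs} is now solved: by work of Dorobisz \cite{dor} and of Eardley and Manoharmayum \cite{em}, every complete Noetherian local ring with finite residue field occurs. This leaves the arithmetic problem.

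\begin{question}\label{qu:main}
Which rings have the form $R(G_{L,S},V)$? Which occur with $S=\emptyset$, and which with $L=\Q$?
\end{question}

The closest earlier result is due to Iorga \cite{ior}. For $p\in\{5,7\}$, she proved that every local ring which surjects onto $\Z_p$ with finite kernel has the form $R(G_{L,\emptyset},V)$ with $V$ absolutely irreducible. In the other direction, Boston \cite[Conj.~2]{bos} conjectured that the universal deformation has finite image when $S$ contains no prime above $p$; see \cite{ac} for known cases. Call a complete local $W$-algebra \emph{algebraic} if it is isomorphic to $W[[x_1,\dots,x_s]]/(f_1,\dots,f_t)$ for polynomials $f_i$. Every Artinian local $W$-algebra with residue field $k$ is algebraic. For $S$ prime to $p$, Boston's conjecture implies that $R(G_{L,S},V)$ is algebraic (see Remark \ref{rem:converse}).

Our main result is a converse for rings killed by a power of $p$. In Theorems \ref{thm:main} and \ref{thm:finite}, every representation $V$ satisfies $\End(V)=k$.

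\begin{thm}\label{thm:main}
Let $k=\overline{\F}_p$ and let $n\ge1$.
\begin{enumerate}
\item[i.] There is a number field $L$ such that every algebraic ring $R$ with $p^nR=0$ is isomorphic to $R(G_{L,\emptyset},V)$ for some $V$.
\item[ii.] If $p\ge5$, there is a finite set $S$ of primes with $p\notin S$ such that every algebraic ring $R$ with $p^nR=0$ is isomorphic to $R(G_{\Q,S},V)$ for some $V$.
\item[iii.] If $p\ge5$, there is a finite set $S'$ of primes with $p\in S'$ such that for every algebraic ring $R$ with $pR=0$ there are $V$ and $s$ with
$$R(G_{\Q,S'},V)/(p)\cong R[[z_1,\dots,z_s]].$$
\end{enumerate}
\end{thm}

Part (iii) concerns Mazur's original setting, in which ramification at $p$ is allowed. It says that the special fibers of these deformation spaces satisfy Murphy's law in the sense of Vakil \cite{vak}, for singularities in characteristic $p$. For finite residue fields we prove the following.

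\begin{thm}\label{thm:finite}
Let $p$ be a prime.
\begin{enumerate}
\item[i.] Every finite commutative local ring, with residue field $k$, is isomorphic to $R(G_{L,\emptyset},V)$ for some number field $L$ and some $V$ over $k$.
\item[ii.] If $p\ge5$, every local $\Z_p$-algebra which surjects onto $\Z_p$ with finite kernel is isomorphic to $R(G_{L,\emptyset},V)$ for some $L$ and some absolutely irreducible $V$ of dimension $2$ over $\F_p$.
\end{enumerate}
\end{thm}

Part (ii) extends Iorga's theorem to all $p\ge5$. In the other statements $V$ is reducible, as are most of the modules in \cite{bl}. Under Boston's conjecture this cannot be avoided in Theorem \ref{thm:main}(i) and (ii), because the deformation ring of an absolutely irreducible $V$ is then finite over $W$. We do not know whether $V$ can be taken absolutely irreducible in Theorem \ref{thm:finite}(i). The rings of \cite{bl} are realized modulo every power of $2$ (Corollary \ref{cor:groups}), but we do not settle the questions asked there about the particular groups $A_7$ and $\mathrm{PSL}_2(\F_q)$.

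We now outline the proofs.

We first construct one finitely presented algebra whose modules have all the required deformation rings. We then replace its relations by conditions saying that certain linear combinations of matrices have constant rank. Such conditions can be imposed by commutation relations in a group.

For the unramified results we use a finite group $P\rtimes C$, where $P$ is a $p$-group and $C$ has order $4$ or $15$. It must be realized as the group of an unramified extension $K/L$ whose class number $h(K)$ is prime to $p$. For $p$-groups this is a theorem of Ozaki \cite{oz}, reproved and refined in \cite{hmr,kim}. Iorga \cite{ior} treated groups $P\rtimes C$ with $p\nmid\#C$, under technical hypotheses on an initial $C$-extension. Theorem \ref{thm:tower} applies to any extension of a finite group by a $p$-group. When $p\nmid\#C$ it needs only a $C$-extension with class number prime to $p$ and one split infinite place. The use of free summands of the unit group comes from \cite{oz,hmr}, and the control of class numbers through decomposition groups is as in \cite{kim}. The new step is to construct a split extension by a free module and then pass to a subgroup, as in the Kaloujnine--Krasner embedding. No embedding problem has to be solved.

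Over $\Q$ there are too few units for this. Instead we use a theorem of Friedman \cite{fri} to obtain many Dirichlet characters which do not occur in class groups, and we obtain each rank condition from the tame relation at one prime. The analysis by characters follows Boston's method \cite{bos91}.

The sections are arranged as follows. The algebra is in \S\ref{s:prelim}, and Theorem \ref{thm:tower} is proved in \S\ref{s:tower}. We prove Theorems \ref{thm:main}(i) and \ref{thm:finite} in \S\ref{s:unram}, and Theorem \ref{thm:main}(ii) and (iii) in \S\ref{s:Q}. Three lemmas from class field theory are collected in \S\ref{s:back}.

\section{Preliminaries: Deformations of modules over algebras}\label{s:prelim}

\subsection{Deformation functors}

Let $\mathcal C$ be the category of commutative Artinian local $W$-algebras with residue field $k$. Throughout, $A\in\mathcal C$ has maximal ideal $\m$, and a bar denotes reduction modulo $\m$. Let $\Lat(\Gamma,A)$ be the category of discrete $A\Gamma$-modules which are free of finite rank over $A$. A lift of $V\in\Lat(\Gamma,k)$ is an object $M$ of $\Lat(\Gamma,A)$ with an isomorphism $\overline M\cong V$, and a deformation is an isomorphism class of lifts. The ring $R(\Gamma,V)$ pro-represents the functor of deformations.

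Let $\Lambda$ be a finitely presented $\Z/p^n$-algebra, not necessarily commutative. We define $\Lat(\Lambda,A)$ and $R(\Lambda,V)$ in the same way, using $A\otimes_\Z\Lambda$-modules. A non-zero $V$ has no lifts unless $p^nA=0$.

\begin{dfn}\label{def:real}
We say that $\Gamma$ \emph{realizes} $\Lambda$ if there are fully faithful $A$-linear functors $\cF:\Lat(\Lambda,A)\to\Lat(\Gamma,A)$, compatible with change of $A$, with the following property. If $M\in\Lat(\Gamma,A)$ and $\overline M\cong\cF(V)$ with $V\ne0$, then $M\cong\cF(N)$ for some $N$.
\end{dfn}

In this case $V\neq0$ and $\cF(V)$ have the same endomorphism ring and isomorphic deformation functors.

\begin{lem}\label{lem:exact}
If a complex $M'\xrightarrow{a}M\to M''$ of finite free $A$-modules is exact modulo $\m$, then $a$ has free cokernel.
\end{lem}

\begin{proof}
The map $\mathrm{Coker}(a)\to M''$ is injective modulo $\m$. Its composite with a suitable map $M''\to A^r$ is therefore bijective modulo $\m$, and hence bijective.
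\end{proof}

\subsection{A universal algebra}

\begin{prop}\label{prop:univ}
Let $k=\overline{\F}_p$. There is a finitely presented $\Z/p^n$-algebra $\Lambda_n$ such that every algebraic ring $R$ with $p^nR=0$ is isomorphic to $R(\Lambda_n,V)$ for some $V$ with $\End(V)=k$.
\end{prop}

\begin{proof}
The generators are $q$, $x_a,y_a,z_a$ for $1\le a\le3$, and idempotents $e_0,e_1,e_=,e_+,e_\times,f$. The remaining relations are as follows.
\begin{enumerate}
\item[a.] We have $x_ay_a=qy_ax_a$, and all other pairs among $q$, the $x_a$ and the $y_a$ commute.
\item[b.] The $x_a$ commute with each $e_*$, the $y_a$ commute with $f$, and $e_0x_a=e_0$, $fy_a=f$.
\item[c.] The element $z_a$ commutes with all $x_b$, and with $y_b$ for $b\ne a$.
\item[d.] We have $e_=(z_1-z_2)=e_=(z_1-z_3)=0$ and
$$e_1(z_1-1)=e_+(z_1+z_2-z_3)=e_\times(z_1z_2-z_3)=0.$$
\end{enumerate}

Write $R=W[[X_1,\dots,X_s]]/(p^n,f_1,\dots,f_t)$, where the $f_i$ are polynomials over $W(k_0)$ for a finite field $k_0$. Let $R_0=W(k_0)[X_1,\dots,X_s]/(p^n,f_1,\dots,f_t)$, and let $\overline\varphi:R_0\to k$ be the point $X=0$. Since $W(k_0)$ is \'etale over $\Z_p$, the ring $R$ pro-represents the ring homomorphisms $\varphi:R_0\to A$ lifting $\overline\varphi$. As in von Staudt's construction, we give the commutative $\Z/p^n$-algebra $R_0$ a finite presentation whose relations have the forms $t_h=1$, $t_h+t_i=t_j$ and $t_ht_i=t_j$. After adding generators equal to $1$, we may index the generators by $\Z/\ell$ for a prime $\ell\ne p$. Let $\zeta\in W^\times$ have order $\ell$.

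Given $\varphi$, let $N(\varphi)$ be the free $A$-module on symbols $v_i$, where $i=(i_1,i_2,i_3)\in(\Z/\ell)^3$. Let $q=\zeta$, let $x_av_i=\zeta^{i_a}v_i$ and $z_av_i=\varphi(t_{i_a})v_i$, and let $y_a$ increase $i_a$ by $1$. Let $f$ be the average over the group generated by the $y_a$. Let $e_0,e_=,e_1,e_+,e_\times$ be the coordinate projections belonging to the following sets of indices: $i=0$; $i_1=i_2=i_3$; and those $i$ for which $t_{i_1}=1$, $t_{i_1}+t_{i_2}=t_{i_3}$, respectively $t_{i_1}t_{i_2}=t_{i_3}$, is a defining relation. Then (a)--(d) hold. Put $V=N(\overline\varphi)$. The $x_a$ and $y_a$ generate $\End_k(V)$, so $\End(V)=k$.

Let $N$ be a lift of $V$. By Nakayama's lemma the $x_a$ and $y_a$ generate $\End_A(N)$, so $q$ is a scalar. Taking determinants in (a) gives $q^{\ell^3}=1$, and thus $q=\zeta$. Hence $x_a^\ell$ and $y_a^\ell$ are scalars, and these equal $1$ by (b). The $x_a$ and $y_a$ therefore define a representation of a Heisenberg group of order prime to $p$. After a change of basis which is trivial modulo $\m$, they act as above.

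The $e_*$ are now diagonal idempotents, so they are determined by their reductions. The same holds for $f$, using an eigenbasis for the $y_a$. By (c), $z_a$ is diagonal, and its entry at $i$ depends only on $i_a$. By (d), these entries define a homomorphism $\varphi$ with $N\cong N(\varphi)$. This $\varphi$ is unique, since only scalars commute with the $x_a$ and $y_a$.
\end{proof}

\subsection{Rank conditions}\label{ss:rank}

The algebra $\mathrm{Mat}_2(\Lambda)$ is finitely presented, is Morita equivalent to $\Lambda$, and is generated by elementary matrices. In order to realize $\Lambda$ we may therefore assume that it is generated by units. Adding finitely many monomials to the generators, we obtain a finite set $\mathcal T\ni1$ of units which generates $\Lambda$, subject only to the relations $tt'=t''$ and $\sum_t c_tt=0$ (with $c_t\in\Z/p^n$) which hold among its elements.

Let $\Phi$ be the free $\Z/p^n$-module on symbols $e_{ij}(t)$, for $i,j\in\{1,2\}$ and $t\in\mathcal T$. Write $e_{ij}=e_{ij}(1)$. Let $\iota:\Phi\to\mathrm{Mat}_2(\Lambda)$ send $e_{ij}(t)$ to the matrix with $t$ in position $(i,j)$ and zeros elsewhere. Let $\Sigma\subset\Phi$ be the finite set consisting of
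\begin{enumerate}
\item[a.] the $e_{ij}(t)$;
\item[b.] the $e_{ij}(t)+e_{i'j'}$, where $(i',j')$ differs from $(i,j)$ in exactly one place;
\item[c.] the $e_{11}(t_1)+e_{12}(t_2)+e_{21}(t_3)+e_{22}(t_4)$ with $t_4=t_3t_1^{-1}t_2$;
\item[d.] the $\sum_tc_te_{11}(t)$ with $\sum_tc_tt=0$.
\end{enumerate}
For $\sigma\in\Sigma$, the matrix $\iota(\sigma)$ is zero or equivalent to $\mathrm{diag}(1,0)$. Hence for a $\Lambda$-module $N$, the quotient $N_\sigma=N^2/\iota(\sigma)N^2$ is isomorphic to $N^2$ or to $N$.

A \emph{diagram} over $A$ consists of finite free $A$-modules $M_0,M_1$ and an additive map $a:\Phi\to\Hom_A(M_0,M_1)$ such that $a(\sigma)$ has free cokernel for all $\sigma\in\Sigma$. Each $N\in\Lat(\Lambda,A)$ gives a diagram $D(N)=(N^2,N^2,\iota)$.

\begin{lem}\label{lem:rank}
The functor $D$ is fully faithful. A diagram whose reduction is isomorphic to $D(V)$, with $V\ne0$, is isomorphic to $D(N)$ for some $N$.
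\end{lem}

\begin{proof}
The first statement follows by commuting with the matrix units. For the second we use the following remark. Suppose that $\left(\begin{smallmatrix}b_1&b_2\\b_3&b_4\end{smallmatrix}\right)$ has free cokernel, that $b_1$ is invertible, and that $b_4-b_3b_1^{-1}b_2$ vanishes modulo $\m$. Then $b_4=b_3b_1^{-1}b_2$, because the difference has the same cokernel as the whole matrix. Any of the four blocks can play the role of $b_1$.

The map $a(e_{11}+e_{22})$ is bijective. Hence $p^nA=0$, and we use this map to identify $M_0$ with $M_1$. The images $N_i$ of the $a(e_{ii})$ are direct summands with complementary reductions. So $M_1=N_1\oplus N_2$, and the $a(e_{ii})$ are the two projections.

Write $a(e_{12}(t))$ in blocks $b_1,\dots,b_4$. Then $b_2$ is invertible and the other blocks vanish modulo $\m$. By (a) and (b),
$$b_3=b_4b_2^{-1}b_1,\qquad b_4=b_3(1+b_1)^{-1}b_2,\qquad b_1=b_2(1+b_4)^{-1}b_3.$$
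The first two equations give $b_3(1+b_1)^{-1}=0$, so $b_1=b_3=b_4=0$. The same argument applies to $e_{21}(t)$. It then applies to $e_{11}(t)$ and $e_{22}(t)$, with $e_{12},e_{21}$ in place of $e_{11},e_{22}$. Thus each $a(e_{ij}(t))$ consists of one invertible block $a_{ij}(t):N_j\to N_i$.

Identify $N_2$ with $N=N_1$ by $a_{21}(1)$. For the quadruples in (c) we obtain
$$a_{22}(t_4)=a_{21}(t_3)\,a_{11}(t_1)^{-1}a_{12}(t_2).$$
The quadruple $(1,1,1,1)$ gives $a_{12}(1)=1$. The quadruples $(1,t,1,t)$, $(1,1,t,t)$ and $(t,t,1,1)$ show that $a_{ij}(t)$ does not depend on $i,j$. These maps satisfy the multiplicative relations of $\Lambda$, by the quadruples $(1,t',t,tt')$, and the linear relations, by (d). So they make $N$ a $\Lambda$-module, and the diagram is $D(N)$.
\end{proof}

\section{Class field towers with prescribed Galois groups}\label{s:tower}

In this section and in \S\ref{s:back}, ``unramified'' refers to all places, including the infinite ones. Call a Galois extension $K/L$ of number fields \emph{admissible} if $h(K)$ and all ramification indices of $K/L$ are prime to $p$. Let $s(K/L)$ be the number of infinite places of $L$ which split completely in $K$.

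\begin{thm}\label{thm:tower}
Let $P$ be a normal $p$-subgroup of a finite group $G$. There is a constant $c$, equal to $1$ if $p\nmid[G:P]$, with the following property. Let $K_0/L_0$ be admissible with group $G/P$ and $s(K_0/L_0)\ge c$. Then there is a finite extension $L/L_0$, linearly disjoint from $K_0$, such that the maximal unramified pro-$p$ extension $K$ of $K_0L$ is finite and $\Gal(K/L)\cong G$, compatibly with the maps to $G/P$.
\end{thm}

For example, fix a finite group $C$ and any $C$-extension of totally complex fields. It follows that for all but finitely many $p$, every finite $p$-group with an action of $C$ is the $p$-class tower group of a $C$-extension.

The proof uses Lemmas \ref{lem:primes}, \ref{lem:central} and \ref{lem:units}.

\begin{prop}\label{prop:step}
Let $1\to B_0\to G'\to G\to1$ be an extension of finite groups with $B_0$ an elementary abelian $p$-group. There is a constant $c$ with the following property. If $K/L$ is admissible with group $G$ and $s(K/L)\ge c$, then there is an admissible $K'/L'$ with group $G'$ such that $L'\cap K=L$, the fixed field of $B_0$ is $KL'$, restriction to $K$ is the given map $G'\to G$, the extension $K'/KL'$ is unramified, and $s(K'/L')\ge s(K/L)$.
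\end{prop}

\begin{proof}
Embed $B_0$ in a free module $B=(\F_pG)^a$. By appending one coordinate, we may assume that the $a$ coordinates of each element of $B_0$ have sum zero. Then $B_0$ contains no element of the standard $\F_p$-basis $\mathcal B$ of $B$, which is permuted by $G$. Since $\HH^2(G,B)=0$, the group $G'$ is a subgroup of $B\rtimes G$ which maps onto $G$ and meets $B$ in $B_0$.

Let $E$ be the unit group of $K$. By Lemma \ref{lem:units} we can choose $c$ so that $E/E^p$ has a free summand of rank $(\#\mathcal B)^2$. Apply Lemma \ref{lem:primes} to the coordinates of this summand. For each pair of distinct $b,b'\in\mathcal B$ we obtain a prime $w_{b,b'}$ of $K$. These primes lie in distinct free $G$-orbits, and if $T$ is the union of these orbits, then
\begin{equation}\label{eq:onto}
E\longrightarrow\bigoplus_{w\in T}k(w)^\times\otimes\F_p\quad\text{is surjective.}
\end{equation}
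Here $k(w)$ is the residue field at $w$. For $w=w_{b,b'}$, the group $K_w^\times\otimes\F_p$ has a basis consisting of a unit and a uniformizer. Send these to $b$ and $b'$ respectively, and extend to a $G$-homomorphism $\lambda:\prod_{w\in T}K_w^\times\to B$.

Let $E_T$ be the group of $T$-units. Apply Lemma \ref{lem:primes} to the $a$ coordinates of $-\lambda|_{E_T}$. This gives a union $T'$ of $a$ further free orbits of primes, and a $G$-isomorphism
$$\lambda':\bigoplus_{w\in T'}k(w)^\times\otimes\F_p\longrightarrow B$$
which takes the summands to the lines spanned by the elements of $\mathcal B$, such that $\lambda+\lambda'$ vanishes on $E_T$. Let $J_T$ be the group of id\`eles which are units at the finite primes outside $T$. The index of $J_T/E_T$ in the id\`ele class group $C_K$ divides $h(K)$. So $\lambda+\lambda'$ extends uniquely to a $G$-equivariant surjection $\psi:C_K\to B$. The corresponding class field $K'$ is Galois over $L$, and $\Gal(K'/L)\cong B\rtimes G$ because $\HH^2(G,B)=0$.

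We claim that $p\nmid h(K')$. Let $\chi:C_K\to\F_p$ be unramified outside $T\cup T'$. Since $\lambda'$ is bijective, there is a linear form $\mu$ on $B$ such that $\chi-\mu\psi$ is unramified outside $T$. By (\ref{eq:onto}) and because $p\nmid h(K)$, we get $\chi=\mu\psi$. Moreover, the decomposition group of $w_{b,b'}$ in $B$ is $\langle b,b'\rangle$. The claim now follows from Lemma \ref{lem:central}.

Let $L'$ be the fixed field of $G'$. Each non-trivial inertia group of $K'/K$ is generated by an element of $\mathcal B$, and so meets $B_0$ trivially. Hence $K'/KL'$ is unramified. It follows that the ramification indices of $K'/L'$ divide those of $K/L$, and that every place of $L'$ above a split infinite place of $L$ splits in $K'$.
\end{proof}

\begin{lem}\label{lem:start}
Let $K/L$ be admissible with group $G$ of order prime to $p$, and let $s(K/L)\ge1$. There is an extension $L'/L$ of degree $p$ such that $KL'/L'$ is admissible with group $G$ and $s(KL'/L')=p\,s(K/L)$.
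\end{lem}

\begin{proof}
By (\ref{eq:herbrand}) and semisimplicity, there is a $G$-homomorphism $E\to\F_pG$ whose image is the augmentation ideal. Choose a prime $w$ for this map by Lemma \ref{lem:primes}. Since $p\nmid h(K)$, there is exactly one $\Z/p$-extension $K'/K$ unramified outside the orbit of $w$, and $G$ acts trivially on its group. By Lemma \ref{lem:central}, $p\nmid h(K')$. We have $\Gal(K'/L)=\Z/p\times G$, and we let $L'$ be the fixed field of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Filter $P$ by normal subgroups of $G$ with elementary abelian quotients, and apply Proposition \ref{prop:step} once for each quotient. This is possible if $s(K_0/L_0)$ is at least the largest of the constants involved. We obtain an unramified $P$-extension $K/K_0L$, which is maximal since $p\nmid h(K)$. If $p\nmid[G:P]$, we first increase $s(K_0/L_0)$ by repeated use of Lemma \ref{lem:start}.
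\end{proof}

\begin{facts}\label{facts:yam}
The maximal unramified extensions of $\Q(\sqrt{-21})$, $\Q(\sqrt{-239})$ and $\Q(\sqrt{-283})$ are finite, with Galois groups $(\Z/2)^2$, $\Z/15$ and $\SL_2(\F_3)$ respectively. In particular they have class number one. This is in the unconditional part of Yamamura's table \cite{yam}, which covers conductors up to $420$.
\end{facts}

\begin{cor}\label{cor:tower}
Let $G=P\rtimes C$, where $P$ is a finite $p$-group and $C$ is a group in Facts \ref{facts:yam} with $p\nmid\#C$. There are a number field $L$ and a surjection $G_{L,\emptyset}\to G$ such that every lift of a $kG$-module, viewed as a $G_{L,\emptyset}$-module, factors through $G$.
\end{cor}

\begin{proof}
Theorem \ref{thm:tower} gives an unramified $G$-extension $K/L$ of totally complex fields with $p\nmid h(K)$. The group $G_{K,\emptyset}$ acts on a lift through a $p$-group, hence trivially.
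\end{proof}

\section{Unramified deformation rings}\label{s:unram}

\subsection{A finite group which realizes a given algebra}

Let $C=C_1\times C_2$, where $C_1$ and $C_2$ have order $2$ if $p$ is odd, and orders $3$ and $5$ if $p=2$.

\begin{prop}\label{prop:group}
Every finitely presented $\Z/p^n$-algebra $\Lambda$ is realized by a group $P\rtimes C$ with $P$ a finite $p$-group.
\end{prop}

\begin{proof}
We use the notation of \S\ref{ss:rank}. Let $U$ be the augmentation ideal of $(\Z/p^n)C_2$, and put
$$\cF(N)=\cF_0\oplus\cF_1\oplus\cF_2=N^2\oplus N^2\oplus\bigoplus_{\sigma\in\Sigma}U\otimes N_\sigma.$$
A generator of $C_1$ acts on $\cF_0$ by $-1$ if $p$ is odd, and by a matrix of order $3$ in $\SL_2(\Z)$ if $p=2$. The group $C_2$ acts on $\cF_2$ through $U$. The other actions of $C_1$ and $C_2$ are trivial. For $\phi\in\Phi$ let $x_\phi=1+\iota(\phi)$, with $\iota(\phi)$ viewed as a map $\cF_0\to\cF_1$. For $u\in U$ and $\sigma\in\Sigma$, let $y_{u,\sigma}-1$ be the map $\cF_1\to U\otimes N_\sigma$ induced by $v\mapsto u\otimes v$.

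Let $X$, $Y$ and $P$ be the groups of automorphisms of $\cF(\Lambda)$ generated by the $x_\phi$, by the $y_{u,\sigma}$, and by both. They act on $\cF(N)=\cF(\Lambda)\otimes_\Lambda N$. The groups $X$ and $Y$ are finite abelian $p$-groups and $[Y,X]$ is central in $P$, so $P$ is a finite $p$-group. It is normalized by $C$, and
\begin{equation}\label{eq:comm}
[X,C_1]=X,\quad[Y,C_2]=Y,\quad[X,C_2]=[Y,C_1]=1,\quad[y_{u,\sigma},x_\sigma]=1.
\end{equation}
An equivariant map $\cF(N)\to\cF(N')$ preserves the three summands. It induces a morphism $D(N)\to D(N')$ and is determined by this morphism. So $\cF$ is fully faithful by Lemma \ref{lem:rank}.

Suppose $\overline M\cong\cF(V)$ with $V\ne0$. Then $M=M_0\oplus M_1\oplus M_2$, where $M_0=[M,C_1]$, $M_1=M^C$ and $M_2=[M,C_2]$. By (\ref{eq:comm}), $X$ preserves $M_0\oplus M_1$ and acts trivially on $M_2$, while $Y$ preserves $M_1\oplus M_2$ and acts trivially on $M_0$. For $x\in X$ and $y\in Y$, denote the off-diagonal blocks of $x-1$ and $y-1$ by
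$$a(x):M_0\to M_1,\quad a'(x):M_1\to M_0,\quad b(y):M_1\to M_2,\quad b'(y):M_2\to M_1.$$
Let $J\subset\m$ be the ideal generated by the entries of all $a'(x)$ and $b'(y)$ and of the diagonal blocks of all $x-1$ and $y-1$. We claim that $J=0$. By Nakayama's lemma we may assume that $\m J=0$.

Since $X$ is abelian, $a'(x)a(x')=a'(x')a(x)$. Let $x$ and $x'$ belong to $e_{ij}(t)$ and $e_{i'j'}$ with $j'\ne j$, and evaluate on the $j'$-th summand of $\overline M_0=V^2$. This shows that $a'(x)$ vanishes on the $i'$-th summand of $\overline M_1$, for both values of $i'$. Thus $X$ preserves $M_1$, and by (\ref{eq:comm}) it acts trivially on $M_1\oplus M_2$.

Since $Y$ is abelian, $b(y)b'(y')=b(y')b'(y)$. For $y=y_{u,\sigma}$ and $y'=y_{u',\sigma'}$ with $\sigma\ne\sigma'$, the two sides take values in different summands of $J\otimes\overline M_2$, so both vanish. Hence $b'(y')$ takes values in $J\otimes\iota(\sigma)V^2$ for all $\sigma\ne\sigma'$. The intersection of these spaces is zero, as one sees from the elements $\sigma=e_{ij}$. Thus $Y$ preserves $M_2$, and by (\ref{eq:comm}) it acts trivially on $M/M_2$.

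It follows that for $z\in[Y,X]$, the map $z-1$ induces a map $M/(M_1\oplus M_2)\to M_2$. This map is $P$-equivariant because $z$ is central. Taken together, these maps are surjective and split injective, since this holds modulo $\m$. The group $Y$ acts trivially on the source, and hence on the target. The group $X$ acts trivially on the target, and hence on the source. This proves that $J=0$.

Now $a(x_\phi)$ is additive in $\phi$, $b(y_{u,\sigma})$ is additive in $u$, and $b(y_{u,\sigma})a(x_\sigma)=0$ by (\ref{eq:comm}). If $u\notin pU$, this complex is exact modulo $\m$. By Lemmas \ref{lem:exact} and \ref{lem:rank}, $(M_0,M_1,a)\cong D(N)$ for some $N$. The maps $b(y_{u,\sigma})$ induce a map $\bigoplus_\sigma U\otimes N_\sigma\to M_2$, which is bijective because it is so modulo $\m$. Hence $M\cong\cF(N)$ as $P$-modules. This isomorphism respects $C$, because the action of $C$ on $M_0$ and $M_2$ is determined by its trivial action on $M_1$ and its conjugation action on $X$ and $Y$.
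\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(i) and \ref{thm:finite}(i)]
By Proposition \ref{prop:group} and Corollary \ref{cor:tower}, every finitely presented $\Z/p^n$-algebra $\Lambda$ is realized by some $G_{L,\emptyset}$. For Theorem \ref{thm:main}(i), take $\Lambda=\Lambda_n$ from Proposition \ref{prop:univ}. For Theorem \ref{thm:finite}(i), let $\Lambda$ be the given finite ring. The deformations of the $\Lambda$-module $k$ are the ring homomorphisms $\Lambda\to A$ inducing the identity on $k$. These are automatically $W$-linear, so $R(\Lambda,k)=\Lambda$.
\end{proof}

Taking $\Lambda=(\Z/p^n)G$ gives the following statement, which applies to all the rings computed in \cite{bl}.

\begin{cor}\label{cor:groups}
Let $G$ be a finite group and let $n\ge1$. There is a number field $L$ such that, for every non-zero $kG$-module $V$ having a universal deformation ring, $R(G,V)/(p^n)$ is a universal deformation ring of $G_{L,\emptyset}$.
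\end{cor}

\begin{rem}\label{rem:converse}
Suppose that $\End(V)=k$ and that the universal deformation of $V$ has finite image $G$. Then $R(\Gamma,V)=R(G,V)$ is algebraic. Indeed, let $d=\dim V$, and consider the matrices of the elements of $G$. The tangent map of conjugation by $\mathrm{PGL}_d$ is injective. So there are $d^2-1$ matrix entries such that each deformation has a unique representative in which these entries take fixed values in $W$. The other entries are subject only to the polynomial equations given by the multiplication table of $G$.
\end{rem}

\subsection{Absolutely irreducible representations}

Let $p\ge5$ and $k=\F_p$. Embed $C=\SL_2(\F_3)$ in $\SL_2(\Z_p)$ as the unit group of the Hurwitz order. For an ideal $J$, let $\SL_2(J)$ be the group of matrices of determinant $1$ congruent to $1$ modulo $J$. Theorem \ref{thm:finite}(ii) follows from Corollary \ref{cor:tower} and the next proposition. This deduction follows the strategy of \cite{ior}; we give a proof based on the map $\Theta$ used by Pink \cite{pink}.

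\begin{prop}
Let $R=\Z_p\oplus I$ be a local ring, where $I$ is a finite ideal. Let $G=\SL_2(I)\rtimes C\subset\SL_2(R)$ and $V=\F_p^2$. Then $R(G,V)\cong R$.
\end{prop}

\begin{proof}
Put $P=\SL_2(I)$. Normalize the universal lift $\rho$ over $R^u=R(G,V)$ so that it is the given embedding on $C$. The lift $G\to C\to\SL_2(\Z_p)$ gives a decomposition $R^u=\Z_p\oplus J$ with $\rho(P)\equiv1$ modulo $J$. The conjugation action of $C$ on $\mathfrak{sl}_2=\mathfrak{sl}_2(\Z_p)$ is absolutely irreducible modulo $p$. Hence $P=[P,C]$, and so $\rho(P)\subset\SL_2(J)$.

The map $\Theta(g)=g-\frac12\mathrm{tr}(g)$ is a bijection $\SL_2(J)\to\mathfrak{sl}_2\otimes J$, with inverse $\theta\mapsto\sqrt{1-\det\theta}+\theta$. The $\Z_p$-span of $\Theta(\rho(P))$ is $C$-stable, so it equals $\mathfrak{sl}_2\otimes J'$ for a finitely generated $\Z_p$-module $J'\subset J$. It is a Lie algebra, because $[\Theta(g),\Theta(h)]=\Theta(gh)-\Theta(hg)$. Therefore $J'J'\subset J'$, and $\rho$ is defined over the complete local ring $\Z_p\oplus J'$. By universality, $J'=J$.

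Thus the finite $p$-group $\rho(P)$ maps onto $\SL_2(J)/\SL_2(J^2)=\mathfrak{sl}_2\otimes J/J^2$. Taking commutators, we see that $\rho(P)\cap\SL_2(J^i)$ maps onto $\mathfrak{sl}_2\otimes J^i/J^{i+1}$ for all $i$. Hence $\rho(P)=\SL_2(J)$.

Let $f:R^u\to R$ classify the inclusion $G\subset\SL_2(R)$. Since the centralizer of $C$ consists of scalars, $f\circ\rho$ equals this inclusion. So $f$ induces a bijection $\SL_2(J)\to\SL_2(I)$. Applying $\Theta$, we see that $f:J\to I$ is bijective.
\end{proof}

\section{Deformation rings over the rational numbers}\label{s:Q}

Let $p\ge5$ and $k=\overline{\F}_p$. Theorem \ref{thm:main}(ii) follows from Proposition \ref{prop:univ} and the next result.

\begin{thm}\label{thm:Q}
Every finitely presented $\Z/p^n$-algebra $\Lambda$ is realized by $G_{\Q,S}$ for some finite set $S$ with $p\notin S$.
\end{thm}

We use the notation of \S\ref{ss:rank}. Let $\Sigma=\{\sigma_1,\dots,\sigma_m\}$, and let $\phi_1,\dots,\phi_d$ be a basis of $\Phi$. Let $\omega$ be the Teichm\"uller character, and fix $g\in\Z_p^\times$ of order $p-1$. Note that $g\not\equiv g^{-1}$ modulo $p$.

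\subsection{The choice of characters and primes}

Choose distinct primes $\ell_0,\dots,\ell_m$ congruent to $1$ modulo $2(p-1)$ and to $2$ modulo $p$. For $e\ge1$, choose $W$-valued Dirichlet characters $\beta_0,\dots,\beta_m$, where $\beta_j$ has conductor $\ell_j^{e+1}$ and order $(p-1)\ell_j^e$. They cut out a totally real field $F$ whose Galois group $\Delta$ has order prime to $p$. Write $\alpha=\beta_0$, and let
$$\Omega=\{1,\ \alpha^{\pm1},\ \beta_j^{\pm1},\ (\alpha\beta_j)^{\pm1},\ \beta_i\beta_j^{-1}\mid1\le i,j\le m\}.$$

Friedman's theorem \cite{fri} states that the $p$-part of the class number is bounded in the cyclotomic $\Z_{\ell_0}\times\dots\times\Z_{\ell_m}$-extension of an abelian number field, provided $p$ differs from all $\ell_j$. The fields $F(\mu_p)$, for varying $e$, are layers of such an extension. Their degrees are prime to $p$, so their $p$-class groups inject into one another and eventually become constant. We can therefore fix $e$ so large that
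\begin{equation}\label{eq:class}
\text{neither $\chi$ nor $\omega\chi^{-1}$ occurs in $\mathrm{Cl}(F(\mu_p))\otimes W$, for $1\ne\chi\in\Omega$.}
\end{equation}
The trivial character does not occur either. We also take $e$ so large that $\beta_j(\ell_i)$ has order divisible by $\ell_j$ for all distinct $i,j\in\{0,\dots,m\}$.

For a $\Z_p\Delta$-module $Y$, let $Y_\chi$ be the $\chi$-part of $W\otimes Y$. Let $E$ be the unit group of $F$ tensored with $\Z_p$, so that $E_\chi\cong W$ for $\chi\ne1$. For a prime $v\ne p$, let $U_v$ be the $p$-part of $(\mathcal O_F/v)^\times$. Then $U_{v,\chi}=0$ if $\chi$ is ramified at $v$, and $U_{v,\chi}\cong W/(\chi(v)-v)$ otherwise.

We will take $S=\{\ell_0,\dots,\ell_m,r_1,\dots,r_d,q_1,\dots,q_m\}$, where the $r_i$ and $q_j$ are distinct primes congruent to $g(1+p^n)$ modulo $p^{n+1}$ such that
\begin{enumerate}
\item[a.] $\alpha(r_i)=g$, and $\beta_h(r_i)$ has order $\ell_h$ for all $h\ge1$;
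\item[b.] $\alpha(q_j)=1$, $\beta_j(q_j)=g$, and $\beta_h(q_j)$ has order $\ell_h$ for all $h\ne0,j$.
\end{enumerate}
For $v\in S$ and $\chi\in\Omega$, it follows that $U_{v,\chi}=0$ except for
\begin{equation}\label{eq:local}
U_{r_i,\alpha}\cong U_{q_j,\beta_j}\cong U_{q_j,\alpha\beta_j}\cong W/p^n.
\end{equation}
Let $\tau_v$ generate the tame pro-$p$ inertia at a chosen prime above $v$. We also require:
\begin{enumerate}
\item[c.] The maps $E_\alpha\to U_{r_i,\alpha}$ and $E_{\beta_j}\to U_{q_j,\beta_j}$ are zero, and $E_{\alpha\beta_j}\to U_{q_j,\alpha\beta_j}$ is surjective.
\end{enumerate}
Once the $r_i$ are chosen, class field theory and (\ref{eq:class}) give a unique $\Delta$-equivariant homomorphism $\xi:\Gal(\overline\Q/F)\to(W\otimes\Phi)(\alpha)$ which is unramified outside the $r_i$ and satisfies $\xi(\tau_{r_i})=\phi_i$. It cuts out a field $F_\xi$ with group $\Z_p[\alpha]\otimes\Phi$ over $F$. The last requirement is:
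\begin{enumerate}
\item[d.] In $\Gal(F_\xi/\Q)$, the Frobenius element at the chosen prime above $q_j$ has $p$-part $\sigma_j$.
\end{enumerate}

\begin{lem}
There are primes satisfying these requirements.
\end{lem}

\begin{proof}
We choose the $r_i$ first, omitting $F_\xi$ from the argument, and then the $q_j$. Let $F'=F(\mu_{p^n})$, and consider its three abelian $p$-extensions $F(\mu_{p^{n+1}})$, $F'F_\xi$ and $F'(E^{1/p^n})$. The last has group $\Hom(E,\mu_{p^n})$, since $\HH^1(F'/F,\mu_{p^n})=0$. The group $\Gal(F(\mu_p)/\Q)$ acts on the three Galois groups through the trivial character, through conjugates of $\alpha$, and through characters $\omega\chi^{-1}$ with $\chi$ a character of $\Delta$. These sets are disjoint. So the compositum $F''$ has the product $Z$ of the three groups as its group over $F'$. In the same way $F_\xi\cap F'=F$.

Choose $\delta\in\Gal(F''/\Q)$ of order prime to $p$, with $\omega(\delta)=g$ and with image in $\Delta$ as prescribed by (a) or (b). By Chebotarev's theorem there are infinitely many primes with Frobenius $z\delta$, for any $z\in Z$ fixed by $\delta$. The $p^n$-th power residue symbol on $E$ at such a prime is a unit multiple of the third component of $z$.

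Take the first component of $z$ to be $1+p^n$. For $r_i$, take the third component to be zero. For $q_j$, take the second component to be $\sigma_j$, and the third to be a surjection $E\to\mu_{p^n}$ which factors through the $\Z_p\Delta$-isotypic summand belonging to $\alpha\beta_j$. These are fixed by $\delta$, because $\alpha(\delta)=1$ and $\alpha\beta_j(\delta)=\omega(\delta)\in\Z_p$. The summand in question is simple modulo $p$ and does not involve $\beta_j$. This gives (c) and (d).
\end{proof}

Let $\Pi$ be the group of the maximal pro-$p$ extension of $F$ unramified outside $S$. The group of this extension over $\Q$ is $\Gamma=\Pi\rtimes\Delta$. Let $\X=\Pi^{\mathrm{ab}}$. By (\ref{eq:class}), for $\chi\in\Omega$ the module $\X_\chi$ is the cokernel of $E_\chi\to\bigoplus_{v\in S}U_{v,\chi}$. Hence
\begin{equation}\label{eq:gens}
\X_\alpha=\bigoplus_iU_{r_i,\alpha},\qquad\X_{\beta_j}=U_{q_j,\beta_j},\qquad\X_\chi=0\ \text{ for all other }\chi\in\Omega.
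\end{equation}
Let $\eta_j:\Pi\to(W/p^n)(\beta_j)$ be the equivariant homomorphism with $\eta_j(\tau_{q_j})=1$. We extend $\xi$ and the $\eta_j$ to cocycles on $\Gamma$ which vanish on $\Delta$.

\subsection{Proof of Theorem \ref{thm:Q}}\label{ss:proofQ}

For $N\in\Lat(\Lambda,A)$ let
$$\cF(N)=M_0\oplus M_1\oplus\bigoplus_{j=1}^mM_{2,j},\qquad M_0=M_1=N^2,\quad M_{2,j}=N_{\sigma_j},$$
where $\Delta$ acts on the summands by $\alpha^{-1}$, $1$ and $\beta_j$. Let $b_j:M_1\to M_{2,j}$ be the projection, and put $T_j=\Hom_A(M_0,M_{2,j})$, on which $\Delta$ acts by $\alpha\beta_j$. We want $\gamma\in\Gamma$, with image $\delta\in\Delta$, to act by
\begin{equation}\label{eq:rho}
\Big(1+x(\gamma)+\sum_jy_j(\gamma)+\sum_jz_j(\gamma)\Big)\,\delta,
\end{equation}
where $x=\iota\circ\xi$ takes values in $\Hom_A(M_0,M_1)$, where $y_j=\eta_jb_j$, and where $z_j:\Gamma\to T_j$ vanishes on $\Delta$. This is a representation if and only if $-z_j$ has coboundary $y_j\cup x$ for each $j$.

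\emph{Existence of $z_j$.} We first show that $y_j\cup x$ is locally trivial. On the decomposition group at $q_j$, the values of $x$ are multiples of $\iota(\sigma_j)$ by (d), and $b_j\iota(\sigma_j)=0$. At the other $v\in S$ we have $\HH^2(\Q_v,T_j)=0$, by (\ref{eq:local}) and local duality. This applies because $T_j$ is a direct sum of finite Galois modules. At $v\notin S$ both cocycles are unramified, so there is an unramified local solution $z_{j,v}$.

The Hasse principle holds for $\HH^2(F,\Z/p^i)$ since $p$ is odd (see \cite[\S9.1]{nsw}), and $p\nmid\#\Delta$. Hence there is a continuous solution $z_j$ on $\Gal(\overline\Q/\Q)$. We must remove its ramification outside $S$.

For $v\notin S$, the local cocycle $z_j-z_{j,v}$ defines, by local reciprocity, a $\Delta$-homomorphism $\prod_{w\mid v}\mathcal O_{F_w}^\times\to T_j$. Almost all of these are zero. By (c), the map $\Hom_\Delta(U_{q_j},T_j)\to\Hom_\Delta(E,T_j)$ is bijective. We can therefore add a component at $q_j$ so that the sum vanishes on the global units. By (\ref{eq:class}) the sum extends to an element of $\Hom_\Delta(C_F,T_j)=\HH^1(\Q,T_j)$. After subtracting a cocycle in this class, $z_j$ is unramified outside $S$. The representation (\ref{eq:rho}) then factors through $\Gamma$, and after subtracting a coboundary, $z_j$ vanishes on $\Delta$.

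\emph{Functoriality.} Since $\X_{\alpha\beta_j}=0$, a cocycle on $\Gamma$ which vanishes on $\Delta$, with values in a module of character $\alpha\beta_j$, is zero. So $z_j$ is unique and is compatible with change of $A$. For a morphism $f:N\to N'$, the difference $fz_j-z'_jf$ is such a cocycle, so $\cF$ is a functor. It is fully faithful by Lemma \ref{lem:rank}, as in Proposition \ref{prop:group}.

\emph{Lifts.} Let $M\in\Lat(G_{\Q,S},A)$ have reduction $\cF(V)$ with $V\ne0$. The action $\rho$ on $M$ factors through $\Gamma$. Decompose $M=M_0\oplus M_1\oplus\bigoplus_jM_{2,j}$ under $\Delta$.

The $W$-span $\mathfrak a$ of the $\rho(\pi)-1$, for $\pi\in\Pi$, is a nilpotent $\Delta$-stable subalgebra of $\End_A(M)$, and $\mathfrak a/\mathfrak a^2$ is a quotient of $W\otimes\X$. All characters occurring in $\End_A(M)$ lie in $\Omega$. By (\ref{eq:gens}), $\mathfrak a$ is generated by its $\alpha$-part and its $\beta_j$-parts. These lie in $\Hom_A(M_0,M_1)$ and $\Hom_A(M_1,M_{2,j})$. So $\rho$ has the shape (\ref{eq:rho}). By (\ref{eq:gens}) again, $x=a\circ\xi$ and $y_j=\eta_jb_j$ for some additive $a:\Phi\to\Hom_A(M_0,M_1)$ and some $b_j:M_1\to M_{2,j}$. Since $a(e_{11}+e_{22})$ is bijective, $p^nA=0$.

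Let $q=q_j$, and write $\rho(\tau_q)=1+\nu$. Since $\xi(\tau_q)=0$, the map $\nu$ takes values in $\bigoplus_hM_{2,h}$, and $\nu^2=0$. For a Frobenius element $s$, the tame relation $s\tau_qs^{-1}=\tau_q^q$ becomes $\rho(s)\nu=q\,\nu\rho(s)$. In $A$ we have $\alpha(q)=1$ and $\beta_j(q)=q$. By (d), the block $M_0\to M_{2,j}$ of the relation is
$$q\,z_j(\tau_q)=q\,\big(z_j(\tau_q)+b_ja(\sigma_j)\big).$$
Thus $b_ja(\sigma_j)=0$. By Lemmas \ref{lem:exact} and \ref{lem:rank}, $(M_0,M_1,a)\cong D(N)$ for some $N$, and $b_j$ identifies $N_{\sigma_j}$ with $M_{2,j}$. Since the $z_j$ are unique, $M\cong\cF(N)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}

Apply the construction with $n=1$ to the algebra of Proposition \ref{prop:univ}. Let $V$ be a module with $\End(V)=k$ and deformation ring $R$. Put $S'=S\cup\{p\}$, and define $\Pi'$ and $\X'$ using $S'$.

Let $U_p\cong\Z_p\Delta$ be the group of principal units of $F\otimes\Q_p$. For $1\ne\chi\in\Omega$, the map $E_\chi\to U_{p,\chi}$ is bijective. Otherwise, $p$-th roots of units would generate an unramified extension of $F(\mu_p)$ whose group involves $\omega\chi^{-1}$, contrary to (\ref{eq:class}). Hence $\X'_\chi=\bigoplus_{v\in S}U_{v,\chi}$. So for $\chi\in\Omega$ the map $\X'_\chi\to\X_\chi$ is bijective, with two exceptions: $\X'_{\alpha\beta_j}\cong k$, and $\X'_1\cong W$, which comes from the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$.

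Let $M$ be a lift of $\cF(V)$ for $G_{\Q,S'}$ over a $k$-algebra $A$. The argument with $\mathfrak a$ shows that $M$ is block triangular. On the diagonal blocks $\Pi'$ acts through its largest quotient with trivial $\Delta$-action, which is $\Gal(\Q_\infty/\Q)$. Let a generator of this group act by $t_0$, $t_1$ and $t_{2,j}$.

The Frobenius elements at the $r_i$ and $q_j$ are generators of $\Gal(\Q_\infty/\Q)$, since these primes are congruent to $g(1+p)$ modulo $p^2$. The tame relations at these primes therefore give
$$t_1\,x(\tau_{r_i})=x(\tau_{r_i})\,t_0,\qquad t_{2,j}\,y_j(\tau_{q_j})=y_j(\tau_{q_j})\,t_1.$$
The system of maps $x(\tau_{r_i})$ reduces to $D(V)$, whose endomorphisms are scalars. By induction on the length of $A$, it follows that $t_0$ and $t_1$ equal one scalar $t\in1+\m$. Since $y_j(\tau_{q_j})$ is surjective, also $t_{2,j}=t$.

So $M$ is uniquely a twist, by a character of $\Gal(\Q_\infty/\Q)$, of a lift of the shape (\ref{eq:rho}). As in \S\ref{ss:proofQ}, its maps $x$ and $y_j$ are those of $\cF(N)$ for a unique deformation $N$ of $V$. Its maps $z_j$ differ from those of $\cF(N)$ by arbitrary elements of $\Hom_\Delta(\X',\m T_j)\cong\m T_j$. The automorphisms of $N$ are scalars, and they act trivially on $T_j$. Choosing bases of the $T_j$ for the universal $N$ over $R$, we obtain
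$$R(G_{\Q,S'},\cF(V))/(p)\cong R[[z_1,\dots,z_s]],\qquad s=1+\sum_j\mathrm{rank}\,T_j.\qquad\qed$$

\section{Background: Units and class numbers}\label{s:back}

Let $K/L$ be a Galois extension of number fields with group $G$, and let $E$ be the unit group of $K$. For $p$-groups $G$, versions of the following lemmas appear in \cite{hmr,kim}. The second goes back to Fr\"ohlich's theory of central extensions \cite{fro}.

\begin{lem}\label{lem:primes}
Let $T$ be a finite $G$-stable set of primes of $K$, and let $f:E_T\to\F_pG$ be a $G$-homomorphism on the $T$-units. There are infinitely many primes $w$ of $K$, with trivial stabilizer in $G$ and norm congruent to $1$ modulo $p$, for which the residue map
$$E_T\to\bigoplus_{\sigma\in G}k(\sigma w)^\times\otimes\F_p\cong\F_pG$$
equals $f$. Here a suitable generator of $k(w)^\times\otimes\F_p$ corresponds to $1$.
\end{lem}

\begin{proof}
A $G$-homomorphism to $\F_pG$ is determined by its coefficient $f_1$ at the identity. Since $[K(\mu_p):K]$ is prime to $p$, Kummer theory identifies the group of $K(\mu_p,E_T^{1/p})$ over $K(\mu_p)$ with $\Hom(E_T,\mu_p)$. Let $\zeta$ generate $\mu_p$. Take $w$ below a prime of $K(\mu_p)$ which is unramified and of degree one over $\Q$ and has Frobenius $\zeta^{f_1}$.
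\end{proof}

\begin{lem}\label{lem:central}
Suppose $p\nmid h(K)$. Let $K'$ be the maximal elementary abelian $p$-extension of $K$ unramified outside a given finite set of finite primes, and let $B=\Gal(K'/K)$. If $\bigwedge^2B$ is spanned by the $\bigwedge^2B_w$, where the $B_w$ are the decomposition groups, then $p\nmid h(K')$.
\end{lem}

\begin{proof}
Otherwise $\mathrm{Cl}(K')$ has a quotient of order $p$ with trivial $B$-action. This gives an unramified extension $K''/K'$ such that $\tilde B=\Gal(K''/K)$ is a central extension of $B$ by $\Z/p$. Each completion of $K''$ is the compositum of a completion of $K'$ with an unramified extension of $K_w$, so it is abelian over $K_w$. The commutator pairing $\bigwedge^2B\to\Z/p$ therefore vanishes, and $\tilde B$ is abelian. Since $p\nmid h(K)$, the group $\tilde B$ is generated by its inertia groups, and these inject into $B$. So $\tilde B$ is elementary abelian, contrary to the maximality of $K'$.
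\end{proof}

\begin{lem}\label{lem:units}
There is a constant $c(G)$ such that, if $K/L$ is admissible, $E/E^p$ has a free $\F_pG$-summand of rank at least $s(K/L)-c(G)$.
\end{lem}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $G$ and $p$. Let $Q$ be a Sylow $p$-subgroup of $G$. The extension $K/K^Q$ is unramified, so the group $\mathcal U$ of unit id\`eles is cohomologically trivial for $Q$. The exact sequence $1\to E\to\mathcal U\to C_K\to\mathrm{Cl}(K)\to1$ and Tate's theorem give $\hat\HH^i(Q,E)\cong\hat\HH^{i-3}(Q,\Z)$. Since $E[p]$ has order at most $p$, the group $\hat\HH^0(Q,E/E^p)$ is bounded.

For a simple $\F_pG$-module $Y$, the $Q$-module $\Hom(Y,E/E^p)$ is filtered by $\dim Y$ copies of $E/E^p$. Hence the group of stable homomorphisms $\hat\HH^0(G,\Hom(Y,E/E^p))$ is bounded. Write $E/E^p=E_1\oplus E_2$, where $E_2$ is projective and $E_1$ has no projective summand. No non-zero map $Y\to E_1$ factors through a projective module, since the injective hull of $Y$ would then be a summand of $E_1$. So the socle of $E_1$ is bounded, and therefore so is $E_1$.

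By the unit theorem of Dirichlet and Herbrand, we have
\begin{equation}\label{eq:herbrand}
[E/E^p]=\sum_{v\mid\infty}\big[\F_p[G/G_v]\big]-[\F_p]+\big[E[p]\big]
\end{equation}
in the Grothendieck group of $\F_pG$, where $v$ runs over the infinite places of $L$. The decomposition groups $G_v$ have order prime to $p$, so $\bigoplus_v\F_p[G/G_v]$ is projective. It has a free summand of rank $s(K/L)$, and its composition multiplicities differ from those of $E_2$ by bounded amounts. The Cartan matrix of $\F_pG$ is non-singular, so the multiplicities of the indecomposable summands of these two modules also differ by bounded amounts.
\end{proof}

\end{document}
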